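\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\DIV}{\operatorname{Div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\pa}{\partial}
\newcommand{\fT}{{}^{f}T}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Xtr}{X_{\mathrm{tr}}}

\title[Relaxational Fluid Vesicle Dynamics]
{A Short Proof of Local Well-Posedness for \\ Relaxational Fluid Vesicle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the local well-posedness theorem of K\"ohne and Lengeler for a viscous, inextensible Canham-Helfrich membrane in Stokes flow. An explicit Papkovich-Neuber field shows that the linearized motion is governed by a multiple of $(1-\Delta_g)^{3/2}$ plus a compact operator, so that only classical maximal regularity is needed.
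\end{abstract}

\maketitle

\section*{Introduction}

A \emph{fluid vesicle} is a closed lipid membrane suspended in a viscous liquid. The membrane flows within itself, does not stretch, and resists bending. Its bending is commonly described by the \emph{Canham-Helfrich energy} $F(\Gamma)=\frac\kappa2\int_\Gamma(H-C_0)^2\,dA$, whose $L_2$-gradient is
\[
\grad_{L_2}F=\kappa\big(\Delta_gH+H(H^2/2-2K)+C_0(2K-HC_0/2)\big);
\]
see \cite{seifert} for the physical background. Here $\kappa>0$ and $C_0\in\R$ are constants, $H$ is the sum of the principal curvatures, and $K$ is their product. If inertia is neglected, a vesicle $\Gamma_t$ in a smooth bounded container $\Omega\subset\R^3$ moves according to
\begin{equation}\label{system}\tag{V}
\begin{aligned}
\Div S=0,\quad \Div u&=0&&\text{in }\Omega\setminus\Gamma_t,\\
\jump{u}=0,\quad \DIV\fT+\jump{S}\nu_t&=\grad_{L_2}F\,\nu_t&&\text{on }\Gamma_t,\\
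\DIV u&=0&&\text{on }\Gamma_t,\\
u&=0&&\text{on }\pa\Omega,\\
V_t&=u\cdot\nu_t&&\text{on }\Gamma_t.
\end{aligned}
\end{equation}
The unknowns are the surface, the velocity $u$, the bulk pressure $\pi$, and the surface pressure $q$. We write $\nu_t$ for the outer unit normal, $V_t$ for the normal speed, and $\jump{\,\cdot\,}$ for the outer limit minus the inner limit.\footnote{This is the sign used in the energy identity and in the half-space computations of \cite{KL}, although the introduction of that paper describes the opposite order.} On the membrane we split $u=v+w\,\nu_t$ with $v$ tangential. The bulk and surface stresses are
\[
S=2\mu_b\,Du-\pi\,\mathrm{id},\qquad \fT=2\mu\,\D u-q\,g,\qquad \D u=D^gv-w\,k,
\]
where $\mu_b,\mu>0$ are the viscosities, $g$ and $k=-\nabla\nu_t$ are the two fundamental forms, and $Du$, $D^gv$ are the symmetric parts of $\nabla u$, $\nabla^gv$. Finally, $H=\operatorname{tr}k$ and
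\[
\DIV u=\Div_gv-w\,H,\qquad \DIV\fT=\Div_g\fT+\langle\fT,k\rangle_g\,\nu_t.
\]

K\"ohne and Lengeler \cite{KL} proved that \eqref{system} is locally well-posed in an $L_p$-setting. They establish maximal regularity for the full linearized system. This takes the $L_2$-theory of \cite{L1}, a Galerkin scheme, a Fourier-Laplace analysis in the double half-space, a joint $\cH^\infty$-calculus, and a localization procedure. In \cite{L2} the linearization is rewritten as an equation for the height function, but its solvability is again taken from \cite{KL}. We are not aware of another proof. The planar problem without surface viscosity is solved by boundary integral methods in \cite{KLMR,GKM}, and a membrane with inertia but without bulk fluid is treated in \cite{ALP}.

The present proof rests on one observation. If $\psi$ is harmonic in the half-space $\{y>0\}$, then
\[
u=\psi\,e_y-y\,\nabla\psi,\qquad\pi=-2\mu_b\,\pa_y\psi
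\]
is a Stokes flow whose boundary velocity is purely normal. This is a special case of the classical Papkovich-Neuber representation \cite{neuber}. We use the same formula on the curved membrane, with the signed distance in place of $y$ and with $\psi$ given by the semigroup of $B=(1-\Delta_g)^{1/2}$. The errors are compact, and subtracting this field makes the stationary part of \eqref{system} triangular modulo compact operators. The Fredholm alternative then solves the stationary problem, and the triangular form shows that a normal force $f$ produces the normal velocity $-(4\mu_b)^{-1}B^{-1}f$ up to a compact term. What remains is a scalar equation with leading operator $\pa_t+\frac{\kappa}{4\mu_b}B^3$, in agreement with the known relaxation rate of a flat membrane \cite{seifert}. None of the five steps listed above is needed, and no result of \cite{KL,L1,L2} is used.

Several other ingredients are borrowed. The function spaces, the treatment of $v$ and $w$ as separate unknowns, and the geometric pull-back of $v$ come from \cite{KL}. The energy argument for uniqueness and the special role of round spheres go back to \cite{L1}. Reducing a quasistationary Stokes flow to a nonlocal equation for the interface is an established method; see \cite{GP,SW}. In the plane, the Fredholm alternative and a third order leading operator are used in \cite{KLMR,GKM}. The final fixed point argument is of the type introduced in \cite{CL}.

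Section~\ref{sec:main} states the theorem. In Section~\ref{sec:lin} we move the system to a fixed surface, in Section~\ref{sec:linear} we solve the stationary problem, and in Section~\ref{sec:contr} we conclude by a contraction argument. The classical results (A1)--(A5) on which we rely are stated in the appendix.

We use the following notation. The surface $\Gamma\subset\Omega$ is smooth, closed, and embedded. Its components are $\Gamma^1,\ldots,\Gamma^m$, and $\Omega^i$ is the part of $\Omega$ enclosed by $\Gamma^i$. We write $[u]_\Gamma$ for the trace, $P_\Gamma$ for the tangential projection, and a semicolon for covariant differentiation on $\Gamma$. On vector fields, $\Delta_g$ is the connection Laplacian. The Sobolev spaces are denoted by $H^n_p$, with ${}_0H^1_p$ indicating zero boundary values, and the Sobolev-Slobodeckij spaces by $W^s_p$. For integer $s$, the symbol $W^s_p$ stands for the corresponding Besov space. Throughout, $3<p<\infty$.

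\section{Main result}\label{sec:main}

Let $S_\gamma\subset\Omega$ be a tubular neighbourhood of $\Gamma$ of width $\gamma>0$, so that $(x,y)\mapsto x+y\,\nu(x)$ is a diffeomorphism from $\Gamma\times(-\gamma,\gamma)$ onto $S_\gamma$. We denote its inverse by $(\tau,d)$. For $h:\Gamma\to(-\gamma,\gamma)$ we put $\varphi_h(x)=x+h(x)\,\nu(x)$ and $\Gamma_h=\varphi_h(\Gamma)$. Let
\[
X_0=W^{2-1/p}_p(\Gamma),\qquad X_1=W^{5-1/p}_p(\Gamma),\qquad\Xtr=W^{5-4/p}_p(\Gamma),
\]
and, for $I=(0,T)$,
\[
\X(T)=H^1_p(I,X_0)\cap L_p(I,X_1).
\]
By (A4) we have $\X(T)\hookrightarrow C(\bar I,\Xtr)$. Since $p>3$, we also have
\begin{equation}\label{emb}
\Xtr\hookrightarrow W^{4-1/p}_p(\Gamma)\hookrightarrow C^3(\Gamma),\qquad X_0\hookrightarrow C^1(\Gamma).
\end{equation}

A \emph{strong solution} on $I$ consists of a height function $h\in\X(T)$ with $\|h\|_{L_\infty(I\times\Gamma)}<\gamma$ and of measurable fields $u,\pi,q$ with the following properties, where $\Gamma_t=\Gamma_{h(t)}$. The norms
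\[
\|u(t)\|_{H^2_p(\Omega\setminus\Gamma_t)},\quad\|P_{\Gamma_t}[u(t)]_{\Gamma_t}\|_{H^2_p(\Gamma_t)},\quad\|\pi(t)\|_{H^1_p(\Omega\setminus\Gamma_t)},\quad\|q(t)\|_{H^1_p(\Gamma_t)}
\]
belong to $L_p(I)$, and for almost every $t$ the system \eqref{system} holds together with the gauge conditions
\begin{gather}
\int_\Omega\pi\,dx=0,\label{gauge1}\\
\int_{\Gamma^i_t}q/H\,dA+\int_{\Omega^i_t}\pi\,dx=0\quad\text{whenever $\Gamma^i_t$ is a round sphere}.\label{gauge2}
\end{gather}

\begin{theorem}\label{thm:main}
Let $3<p<\infty$.
\begin{itemize}
\item[(i)] Suppose that no component of $\Gamma$ is a round sphere. Then for every sufficiently small $\epsilon>0$ there is $T>0$ such that each $h_0\in\Xtr$ with $\|h_0\|_{\Xtr}\le\epsilon$ gives rise to exactly one strong solution on $(0,T)$ with initial surface $\Gamma_{h_0}$. On this ball, $h_0\mapsto h$ is a Lipschitz map into $\X(T)$.
\item[(ii)] Suppose that all components of $\Gamma$ are round spheres. Then for every $T>0$ there is exactly one strong solution on $(0,T)$ with initial surface $\Gamma$. It does not depend on time, $u=0$, and $\pi$, $q$ are locally constant.
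\end{itemize}
\end{theorem}

This is the main theorem of \cite{KL}, with the same solution class. The exponent $p=4$, omitted there for notational reasons, needs no separate treatment. As in \cite{KL}, surfaces with both spherical and non-spherical components are not covered.

\section{Linearization}\label{sec:lin}

We first write the stationary part of \eqref{system} as one operator. Its unknowns are $z=((u,\pi),(v,q),w)\in\E=\E_1\times\E_2\times\E_3$, and it takes values in $\F=\F_1\times\F_2\times\F_3$, where
\begin{align*}
\E_1&=\big(H^2_p(\Omega\setminus\Gamma,\R^3)\cap{}_0H^1_p(\Omega,\R^3)\big)\times H^1_p(\Omega\setminus\Gamma),\\
\F_1&=L_p(\Omega,\R^3)\times H^1_p(\Omega\setminus\Gamma)\times W^{2-1/p}_p(\Gamma,\R^3),\\
\E_2&=H^2_p(\Gamma,T\Gamma)\times H^1_p(\Gamma),\qquad \F_2=L_p(\Gamma,T\Gamma)\times H^1_p(\Gamma),\\
\E_3&=W^{2-1/p}_p(\Gamma),\qquad \F_3=W^{1-1/p}_p(\Gamma).
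\end{align*}
With $S$ formed from $(u,\pi)$ and $\fT$ formed from $(v,q,w)$, define $L=(L_1,L_2,L_3)$ by
\begin{equation}\label{defL}
\begin{aligned}
L_1z&=\Big(\Div S,\ \ \Div u+\int_\Omega\pi\,dx,\ \ [u]_\Gamma-v-w\,\nu\Big),\\
L_2z&=\big(\Div_g\fT+P_\Gamma\jump{S}\nu,\ \ \Div_gv-w\,H\big),\\
L_3z&=\langle\fT,k\rangle_g+\jump{S}\nu\cdot\nu.
\end{aligned}
\end{equation}
Since $\int_\Omega\Div u\,dx=0$, the second entry of $L_1z$ vanishes if and only if $\Div u=0$ and \eqref{gauge1} holds. Hence $Lz=(0,0,\grad_{L_2}F)$ is equivalent to the first four lines of \eqref{system} on $\Gamma$ together with \eqref{gauge1} and $[u]_\Gamma=v+w\,\nu$.

The same definitions make sense on $\Gamma_h$ for $h\in C^3(\Gamma)$. Fix $\chi\in C_c^\infty(-\gamma/2,\gamma/2)$ with $\chi=1$ near $0$. The Hanzawa transform
\[
\Phi_h=\mathrm{id}+\chi(d)\,(h\nu)\circ\tau
\]
extends $\varphi_h$ and equals the identity outside $S_{\gamma/2}$. For $h$ small in $C^3(\Gamma)$ it is a $C^3$-diffeomorphism of $\bar\Omega$. We pull back $v$ and the first entry of $L_2z$ as tangent vector fields under $\varphi_h$, and we compose all other unknowns and entries with $\Phi_h$. As $D\varphi_h$ is of class $C^2$, this identifies the spaces over $\Gamma_h$ with $\E$ and $\F$, with uniformly equivalent norms. The operator \eqref{defL} on $\Gamma_h$ thus becomes an operator $L(h)$ from $\E$ to $\F$, and $L(0)=L$.

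We write $g_h$, $k_h$, $H_h$, $\nu_h$ for the geometric quantities of $\Gamma_h$ in the parametrization $\varphi_h$. The matrices $D\Phi_h$, $g_h$, their inverses, and $\nu_h$ are smooth functions of the point and of $(h,\nabla h)$. The Christoffel symbols of $g_h$ and the tensor $k_h$ also involve $\nabla^2h$.

\begin{lemma}\label{lem:L}
The map $h\mapsto L(h)\in\cL(\E,\F)$ is smooth near $0$ in $C^3(\Gamma)$.
\end{lemma}

\begin{proof}
The integral in \eqref{defL} becomes $\int_\Omega\pi\det D\Phi_h\,dx$, which is smooth in $h$. By the chain rule, everything else is a sum of terms $c(h)\,Qz$. Here $Q$ is a fixed differential or trace operator, bounded from $\E$ into the target space of the entry, and $c(h)$ is a smooth function of the point and of the derivatives of $h$ up to some order $j$. Inspection of \eqref{defL} gives the following bounds for $j$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
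\begin{tabular}{lll}
entry & target space & order\\\hline
third entry of $L_1$, namely $[u]_\Gamma-D\varphi_h\,v-w\,\nu_h$ & $W^{2-1/p}_p$ & $j\le1$\\
second entries of $L_1$ and $L_2$ & $H^1_p$ & $j\le2$\\
$L_3$ & $W^{1-1/p}_p$ & $j\le2$\\
first entries of $L_1$ and $L_2$ & $L_p$ & $j\le3$
\end{tabular}
\end{center}
The map $h\mapsto c(h)$ is smooth from $C^3$ to $C^{3-j}$, and in each row $C^{3-j}$ acts boundedly on the target space by multiplication.
\end{proof}

Next we consider the bending force $G(h)=(\grad_{L_2}F_{\Gamma_h})\circ\varphi_h$.

\begin{lemma}\label{lem:G}
For $h\in X_1$ small in $\Xtr$ we have $G(h)=a(h)h+b(h)$, where $a$ and $b$ are Lipschitz maps from a ball around $0$ in $\Xtr$ into $\cL(X_1,\F_3)$ and $\F_3$, respectively, and $a(0)=\kappa\Delta_g^2$.
\end{lemma}

\begin{proof}
The tensor $(k_h)_{\alpha\beta}=\nu_h\cdot\pa_\alpha\pa_\beta\varphi_h$ equals $(\nu\cdot\nu_h)\,h_{;\alpha\beta}$ plus a smooth function of the point and of $(h,\nabla h)$. Therefore $G(h)=a(h)h+b(h)$ with
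\[
a(h)\tilde h=\kappa\,(\nu\cdot\nu_h)\,g_h^{\alpha\beta}g_h^{\alpha'\beta'}\,\tilde h_{;\alpha\beta\alpha'\beta'},\qquad b(h)=r(\,\cdot\,,\xi),\qquad\xi=(h,\nabla h,\nabla^2h,\nabla^3h),
\]
for a smooth function $r$. The coefficients of $a(h)$ depend smoothly on $h$ as maps from $C^3$ to $C^2$, which proves the claims about $a$.

By \eqref{emb}, the map $h\mapsto\xi$ is bounded from $\Xtr$ to $W^{1-1/p}_p\hookrightarrow C(\Gamma)$. The double integral defining the norm of $W^{1-1/p}_p$ shows that this space is an algebra and that $\pa_\xi r(\,\cdot\,,\xi)$ stays bounded in it for small $\xi$. The claim about $b$ now follows from
\[
r(\,\cdot\,,\xi)-r(\,\cdot\,,\xi')=\Big(\int_0^1\pa_\xi r\big(\,\cdot\,,\xi'+s(\xi-\xi')\big)\,ds\Big)(\xi-\xi').\qedhere
\]
\end{proof}

The normal speed of $\Gamma_{h(t)}$ is $(\nu\cdot\nu_h)\,\pa_th$. As long as $h(t)$ is small in $\Xtr$, the system \eqref{system} with the gauge \eqref{gauge1} is therefore equivalent to
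\begin{equation}\label{transformed}
L(h)z=(0,0,G(h)),\qquad\pa_th=(\nu\cdot\nu_h)^{-1}\,w.
\end{equation}

\section{Linear Analysis}\label{sec:linear}

This section concerns only the stationary operator $L$ on the smooth surface $\Gamma$. We write $\equiv$ for equality of bounded operators modulo compact ones. By (A2), the operator $B=(1-\Delta_g)^{1/2}$ is an isomorphism from $\E_3$ onto $\F_3$.

\begin{theorem}\label{thm:linear}
If no component of $\Gamma$ is a round sphere, then $L:\E\to\F$ is an isomorphism. The operator $M:\F_3\to\E_3$ that maps $f$ to the component $w$ of $L^{-1}(0,0,f)$ satisfies
\[
M\equiv-\frac1{4\mu_b}\,B^{-1}.
\]
\end{theorem}

We prepare the proof with three lemmas, in which spheres are allowed.

\subsection{Energy}

\begin{lemma}\label{lem:energy}
Let $Lz=(0,0,f)$ and $\int_\Gamma f\,w\,dA=0$. Then $u$, $v$, $w$ vanish, $\pi$ and $q$ are locally constant, and $q\,H+\jump{\pi}=-f$.
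\end{lemma}

\begin{proof}
Multiply $\Div S=0$ by $u$ and integrate by parts, first in $\Omega\setminus\Gamma$ and then on $\Gamma$. Since $\Div u=0$ and $\operatorname{tr}\D u=\Div_gv-wH=0$, we obtain
\begin{align*}
2\mu_b\int_\Omega|Du|^2\,dx&=-\int_\Gamma\jump{S}\nu\cdot(v+w\,\nu)\,dA\\
&=\int_\Gamma\big(v\cdot\Div_g\fT+w\,\langle\fT,k\rangle_g-f\,w\big)\,dA\\
&=-\int_\Gamma\langle\fT,\D u\rangle_g\,dA=-2\mu\int_\Gamma|\D u|_g^2\,dA.
\end{align*}
Thus $Du=0$. So $u$ is a rigid motion vanishing on $\pa\Omega$, which gives $u=0$, $v=0$, and $w=0$. The remaining equations read $\nabla\pi=0$, $\grad_gq=0$, and $-qH-\jump{\pi}=f$.
\end{proof}

\subsection{The decoupled Stokes operators}

Define $\cS_1:\E_1\to\F_1$ and $\cS_2:\E_2\to\F_2$ by
\[
\cS_1(u,\pi)=\big(\Div S,\ \Div u,\ [u]_\Gamma\big),\qquad
\cS_2(v,q)=\big(2\mu\Div_gD^gv-\grad_gq,\ \Div_gv\big).
\]

\begin{lemma}\label{lem:stokes}
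Both $\cS_1$ and $\cS_2$ are Fredholm operators of index zero.
\end{lemma}

\begin{proof}
We have $\Div S=\mu_b\Delta u-\nabla\pi+\mu_b\nabla\Div u$. Hence solving $\cS_1(u,\pi)=(f_1,f_2,f_3)$ amounts to solving one Dirichlet problem (A1) on each component of $\Omega\setminus\Gamma$. Each component contributes one free pressure constant and one flux condition. These conditions are independent, because $f_2$ can be chosen freely on each component. So the index of $\cS_1$ is zero.

For $\cS_2$ we use the Ricci identities
\begin{align*}
2\Div_gD^gv&=\Delta_gv+\grad_g\Div_gv+Kv,\\
\Delta_g\grad_gf&=\grad_g\Delta_gf+K\grad_gf.
\end{align*}
Subtract $\mu\grad_g$ of the second entry of $\cS_2$ from the first, and substitute $v=v'-\mu^{-1}\grad_gB^{-2}q$. These two operations are automorphisms of $\F_2$ and $\E_2$, respectively. They turn $\cS_2$ into
\[
(v',q)\mapsto\big(-\mu(1-\Delta_g)v',\ \Div_gv'+\mu^{-1}q\big)+\big(\mu(1+K)v-(B^{-2}q)^\sharp,\ -\mu^{-1}B^{-2}q\big),
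\]
where $(B^{-2}q)^\sharp$ abbreviates $K\grad_gB^{-2}q$. The first summand is triangular and invertible by (A2). The second maps $\E_2$ boundedly into $H^2_p\times H^3_p$, so it is compact into $\F_2$.
\end{proof}

\subsection{The Papkovich-Neuber field}

Let $\sigma:\E_1\to\F_3$ be the bounded operator $\sigma(u,\pi)=\jump{S}\nu\cdot\nu$.

\begin{lemma}\label{lem:PN}
There is a bounded linear operator $R:\E_3\to\E_1$ such that
\[
\cS_1R\equiv\big(w\mapsto(0,0,w\,\nu)\big)\qquad\text{and}\qquad\sigma R=-4\mu_bB.
\]
\end{lemma}

\begin{proof}
In the coordinates $(x,y)=(\tau,d)$ put $\psi_0=e^{-|y|B}w$ and $\psi=\chi(y)\,\psi_0$. We define $Rw=(u,\pi)$ by
\begin{equation}\label{PN}
u=\psi\,\nabla d-d\,\nabla\psi,\qquad\pi=-2\mu_b\,\nabla d\cdot\nabla\psi,
\end{equation}
extended by zero outside $S_{\gamma/2}$.

\emph{Step 1: A factor $d$ gains one derivative.} For $n\ge0$ let $\cH^n$ consist of all functions $f$ with $d^jf\in H^{n+j}_p(S_{\gamma/2}\setminus\Gamma)$ for every integer $j\ge0$. These spaces decrease with $n$ and are stable under multiplication by smooth functions. By the product rule,
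\begin{equation}\label{rules}
\nabla:\cH^{n+1}\to\cH^n,\qquad d\,\cdot:\cH^n\to\cH^{n+1}.
\end{equation}
All memberships below come with bounds by a multiple of $\|w\|_{\E_3}$ for each of the norms involved.

We claim that
\begin{equation}\label{psi}
\psi\in\cH^2,\qquad\Delta\psi\in\cH^1.
\end{equation}
For $y>0$ we have $\pa_y\psi_0=-B\psi_0$. By the product rule and (A2), any derivative of $y^j\psi_0$ of order at most $2+j$ is therefore bounded in $L_p(\Gamma)$, at height $y\in(0,\gamma)$, by
\[
c\sum_{i=0}^jy^i\,\|B^{2+i}e^{-yB}w\|_{L_p(\Gamma)}.
\]
By (A3) with $n=2+i$ and $s=2-1/p$, the norm of this function in $L_p(0,\infty)$ is at most $c\,\|w\|_{\E_3}$. The side $y<0$ is symmetric, so $\psi_0$ and $\psi$ lie in $\cH^2$. In the coordinates $(x,y)$ the Euclidean Laplacian has the form
\[
\Delta=\pa_y^2+\Delta_g+y\,Q_2+Q_1,
\]
where $Q_i$ is a differential operator of order $i$ with smooth coefficients. Since $(\pa_y^2+\Delta_g)\psi_0=(B^2+\Delta_g)\psi_0=\psi_0$, the rules \eqref{rules} give $\Delta\psi_0\in\cH^1$. The commutator of $\Delta$ and $\chi(d)$ has order one, and \eqref{psi} follows.

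\emph{Step 2: The Stokes equations hold up to compact errors.} By \eqref{rules} and \eqref{psi} we have $u\in\cH^2$ and $\pi\in\cH^1$. The trace of $u$ on $\Gamma$ is $w\,\nu$ from both sides. Hence $R$ is bounded into $\E_1$. When we differentiate \eqref{PN}, the terms $\nabla d\cdot\nabla\psi$ cancel in the divergence and the terms $(\nabla^2\psi)\nabla d$ cancel in the momentum equation. We are left with
\begin{align*}
\Div u&=\psi\,\Delta d-d\,\Delta\psi,\\
\Delta u-\mu_b^{-1}\nabla\pi&=(\Delta\psi)\nabla d-d\,\nabla\Delta\psi+4(\nabla^2d)\nabla\psi-(\Delta d)\nabla\psi+\psi\,\nabla\Delta d.
\end{align*}
By \eqref{rules} and \eqref{psi}, the first line lies in $\cH^2$ and the second in $\cH^1$. Thus $w\mapsto(\Div S,\Div u)$ is bounded into $H^1_p\times H^2_p$ on $\Omega\setminus\Gamma$. By Rellich's theorem it is compact into $L_p\times H^1_p$.

\emph{Step 3: The normal stress.} By density we may assume that $w$ is smooth. Then $\psi$ is smooth up to $\Gamma$ from either side. Since $\nabla d$ does not depend on $y$,
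\[
(Du)\nabla d\cdot\nabla d=\pa_y(u\cdot\nabla d)=\pa_y(\psi-y\,\pa_y\psi)=-y\,\pa_y^2\psi,
\]
and this vanishes on $\Gamma$. Therefore $\sigma Rw=-\jump{\pi}=2\mu_b\jump{\pa_y\psi}=-4\mu_bBw$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

The following terms in \eqref{defL} are compact operators on $\E$.
\begin{itemize}
\item In $L_1$: the integral of $\pi$, which has rank one, and $v\in H^2_p$, whose target space is $W^{2-1/p}_p$.
\item In $L_2$: the terms $\Div_g(wk)$ and $P_\Gamma\jump{S}\nu$, which lie in $W^{1-1/p}_p$ and have the target space $L_p$, and $wH\in W^{2-1/p}_p$, whose target space is $H^1_p$.
\item In $L_3$: the term $\langle\fT,k\rangle_g\in H^1_p$, whose target space is $W^{1-1/p}_p$.
\end{itemize}
Dropping them leaves the operator
\[
(z_1,z_2,w)\mapsto\big(\cS_1z_1-(0,0,w\,\nu),\ \cS_2z_2,\ \sigma z_1\big).
\]
Let $J$ be the automorphism $J(z_1,z_2,w)=(z_1+Rw,z_2,w)$ of $\E$. Lemma~\ref{lem:PN} yields
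\begin{equation}\label{triangular}
LJ\equiv\begin{pmatrix}\cS_1&0&0\\0&\cS_2&0\\\sigma&0&-4\mu_bB\end{pmatrix}.
\end{equation}
This matrix is triangular, and by Lemma~\ref{lem:stokes} its diagonal entries are Fredholm of index zero. Hence $L$ is Fredholm of index zero.

Suppose that $Lz=0$. By Lemma~\ref{lem:energy} the velocities vanish, $\pi$ and $q$ are locally constant, and $qH=-\jump{\pi}$. By (A5), $H$ is not constant on any component of $\Gamma$. This forces $q=0$ and $\jump{\pi}=0$. So $\pi$ is constant in $\Omega$, and it vanishes by \eqref{gauge1}. Thus $L$ is injective, and therefore an isomorphism.

Finally, write $(LJ)^{-1}(0,0,f)=(Z_1f,Z_2f,Mf)$. The last component is $Mf$ because $J$ does not change $w$. The first row of \eqref{triangular} gives $\cS_1Z_1\equiv0$. A Fredholm operator is invertible modulo compact operators, so $Z_1\equiv0$. The third row then gives $-4\mu_bBM\equiv\mathrm{id}$.\qed

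\section{Contraction}\label{sec:contr}

Assume first that no component of $\Gamma$ is a round sphere. By Lemma~\ref{lem:L} and Theorem~\ref{thm:linear}, the inverse $L(h)^{-1}$ exists and is smooth in $h$ near $0$ in $C^3(\Gamma)$. The same then holds for $M(h)\in\cL(\F_3,X_0)$, where $M(h)f$ is $(\nu\cdot\nu_h)^{-1}$ times the component $w$ of $L(h)^{-1}(0,0,f)$. Note that $M(0)=M$. Using \eqref{emb} and Lemma~\ref{lem:G}, we fix $\rho_0>0$ such that on the ball $\|h\|_{\Xtr}\le\rho_0$ the following hold:
\begin{itemize}
\item the transformation of Section~\ref{sec:lin} applies, and $|h|\le\gamma/2$;
\item $H_h$ is not constant on any component, so that \eqref{gauge2} is void;
\item the maps $L(\,\cdot\,)^{-1}$, $M(\,\cdot\,)$, $a$, and $b$ are bounded and Lipschitz.
\end{itemize}

Eliminating $z$ from \eqref{transformed} gives $\pa_th=M(h)G(h)$. We write this as
\begin{equation}\label{reduced}
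\pa_th+Ah=N(h),\qquad A=\frac{\kappa}{4\mu_b}B^3,
\end{equation}
where
\[
N(h)=\cK h+\big(M(h)a(h)-Ma(0)\big)h+M(h)b(h),\qquad\cK=A+Ma(0).
\]
Since $a(0)=\kappa(B^2-1)^2\equiv\kappa B^4$ on $X_1$, Theorem~\ref{thm:linear} shows that $\cK:X_1\to X_0$ is compact.

Let $h\in\X(T)$ stay in the above ball. If $h$ belongs to a strong solution, then it solves \eqref{reduced}, and the transformed fields are $z=L(h)^{-1}(0,0,G(h))$. Conversely, if $h$ solves \eqref{reduced}, this formula defines $z\in L_p(I,\E)$, because $\|G(h)\|_{\F_3}\le c\,(1+\|h\|_{X_1})$. Pushing $z$ forward by $\Phi_{h(t)}$ then yields a strong solution. So it suffices to study \eqref{reduced}.

We equip $\X(T)$ with the equivalent norm
\[
\|h\|_T=\|\pa_th\|_{L_p(I,X_0)}+\|h\|_{L_p(I,X_1)}+\|h\|_{C(\bar I,\Xtr)}.
\]
By (A4), the problem $\pa_th+Ah=f$, $h(0)=h_0$, has a unique solution in $\X(T)$, and
\begin{equation}\label{mr}
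\|h\|_T\le c_0\big(\|f\|_{L_p(I,X_0)}+\|h_0\|_{\Xtr}\big).
\end{equation}
Extending $f$ by zero shows that $c_0\ge1$ can be chosen independently of $T$.

\begin{lemma}\label{lem:N}
There is $c>0$, and for each $\eta>0$ there is $c_\eta>0$, such that
\[
\|N(h)-N(h')\|_{L_p(I,X_0)}\le\big(\eta+c\rho+c_\eta T^{1/p}\big)\,\|h-h'\|_T
\]
for all $T>0$ and all $h,h'\in\X(T)$ with $\|h\|_T,\|h'\|_T\le\rho\le\rho_0$.
\end{lemma}

\begin{proof}
We first note Ehrling's inequality
\[
\|\cK h\|_{X_0}\le\eta\,\|h\|_{X_1}+c_\eta\|h\|_{\Xtr}.
\]
If it failed, there would be unit vectors $h_n\in X_1$ with $h_n\to0$ in $\Xtr$ and $\|\cK h_n\|_{X_0}\ge\eta$. As $X_1$ is reflexive, $h_n\to0$ weakly in $X_1$, which contradicts the compactness of $\cK$.

Combining this inequality with the Lipschitz bounds, and enlarging $c_\eta$, we obtain at almost every time
\[
\|N(h)-N(h')\|_{X_0}\le(\eta+c\rho)\,\|h-h'\|_{X_1}+\big(c_\eta+c\,\|h'\|_{X_1}\big)\|h-h'\|_{\Xtr}.
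\]
It remains to take the norm in $L_p(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Choose $\eta$, then $\rho\le\rho_0$, and then $T$ and $\epsilon$ so small that
\[
c_0\big(\eta+c\rho+c_\eta T^{1/p}\big)\le\frac12,\qquad c_0\big(T^{1/p}\|N(0)\|_{X_0}+\epsilon\big)\le\frac\rho4.
\]
Let $\|h_0\|_{\Xtr}\le\epsilon$. For $\|h\|_T\le\rho$ let $\Psi(h)$ be the solution of the linear problem with right hand side $N(h)$ and initial value $h_0$. By \eqref{mr} and Lemma~\ref{lem:N}, the map $\Psi$ has Lipschitz constant at most $1/2$, and $\|\Psi(0)\|_T\le\rho/4$. Hence $\Psi$ maps the closed ball of radius $\rho$ into itself and has a fixed point $h$ with $\|h\|_T\le\rho/2$. This proves existence.

Let $0<t\le T$, and let $h,h'$ be any two solutions of \eqref{reduced} on $(0,t)$ with $\|h\|_t,\|h'\|_t\le\rho$. The same two estimates give
\begin{equation}\label{lip}
\|h-h'\|_t\le2c_0\,\|h(0)-h'(0)\|_{\Xtr}.
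\end{equation}
For $t=T$ this is the asserted Lipschitz continuity.

Now let $h$ be the fixed point, and let $h'$ be the height function of an arbitrary strong solution with the same initial surface, so that $h'(0)=h_0$. The function $t\mapsto\|h'\|_t$ is continuous and tends to $\|h_0\|_{\Xtr}\le\rho/4$ as $t\to0$. Whenever $\|h'\|_t\le\rho$, the function $h'$ solves \eqref{reduced} on $(0,t)$. Then \eqref{lip} gives $h'=h$ on $(0,t)$, and so $\|h'\|_t\le\rho/2$. By continuity, $\|h'\|_t$ never exceeds $\rho/2$. Hence $h'=h$ on $I$, and the fields $u,\pi,q$ agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Consider any strong solution with $h(0)=0$. By \eqref{emb} we have $h\in H^1_p(I,C^1(\Gamma))$. So the area of $\Gamma^i_t$ and the volume it encloses are absolutely continuous in time. Their derivatives are
\[
-\int_{\Gamma^i_t}wH\,dA=-\int_{\Gamma^i_t}\Div_gv\,dA=0,\qquad\int_{\Gamma^i_t}w\,dA=\int_{\Omega^i_t}\Div u\,dx=0.
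\]
By the equality case of the isoperimetric inequality, each $\Gamma^i_t$ is a round sphere. Then $f=\grad_{L_2}F$ is constant on each component, and so $\int_{\Gamma_t}f\,w\,dA=0$. Lemma~\ref{lem:energy}, applied on $\Gamma_t$, shows that $u=0$ and that the pressures are locally constant. In particular $\pa_th=0$, that is, $\Gamma_t=\Gamma$.

It remains to show that exactly one choice of locally constant pressures solves the problem with $u=0$. Write $\pi=\pi_0+\sum_{i=1}^m\pi_i\,\mathbf{1}_{\Omega^i}$ and $q=q_i$ on $\Gamma^i$. The force balance reads $q_iH-\pi_i=-f$ on $\Gamma^i$. Together with \eqref{gauge1} and \eqref{gauge2}, these are $2m+1$ linear equations for $2m+1$ real unknowns. A solution of the homogeneous system has $q_i=\pi_i/H$, and therefore
\[
\int_\Omega\pi^2\,dx+\int_\Gamma q^2\,dA=\pi_0\int_\Omega\pi\,dx+\sum_{i=1}^m\pi_i\Big(\int_{\Omega^i}\pi\,dx+\int_{\Gamma^i}q/H\,dA\Big)=0.
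\]
So the system is uniquely solvable.
\end{proof}

\appendix
\section{Classical results}

Apart from the usual embedding and trace theorems and elementary Fredholm theory, the following results were used. They hold for $1<p<\infty$.

\subsection*{(A1) The Stokes system with Dirichlet data}
Let $O\subset\R^3$ be a smooth bounded domain with outer normal $\nu_O$. Let $f_1\in L_p(O,\R^3)$, $f_2\in H^1_p(O)$, and $f_3\in W^{2-1/p}_p(\pa O,\R^3)$. The problem
\[
\mu_b\Delta u-\nabla\pi=f_1,\quad\Div u=f_2\quad\text{in }O,\qquad u=f_3\quad\text{on }\pa O
\]
has a solution $(u,\pi)\in H^2_p(O,\R^3)\times H^1_p(O)$ if and only if $\int_Of_2\,dx=\int_{\pa O}f_3\cdot\nu_O\,dA$. The solution is unique up to adding a constant to $\pi$. See \cite{cattabriga,AG}.

\subsection*{(A2) The Laplacian on a smooth closed surface}
The operator $1-\Delta_g:H^2_p\to L_p$ is an isomorphism, both on functions and on tangent vector fields. On functions in $L_p(\Gamma)$ it is sectorial of angle zero, and hence so are its positive powers. In particular, for $c>0$ and integers $n\ge1$, the operator $-cB^n$ generates an exponentially decaying analytic semigroup on $L_p(\Gamma)$. Moreover, $D(B^n)=H^n_p(\Gamma)$ with equivalent norms. See \cite{seeley}, \cite[Chapter 13]{taylor}, and \cite[Section 3.1]{haase}.

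For $0<s<n$ we have $(L_p(\Gamma),H^n_p(\Gamma))_{s/n,p}=W^s_p(\Gamma)$; see \cite[Chapter 7]{triebel2}. By interpolation, $B:W^{s+1}_p(\Gamma)\to W^s_p(\Gamma)$ is an isomorphism for every $s>0$.

\subsection*{(A3) Semigroup norms}
If $-B$ generates an exponentially decaying analytic semigroup on a Banach space $Y$ and $0<s<n$ with $n$ an integer, then
\[
\Big(\int_0^\infty\|y^{n-s}B^ne^{-yB}w\|_Y^p\,\frac{dy}y\Big)^{1/p}
\]
is an equivalent norm on $(Y,D(B^n))_{s/n,p}$. See \cite[Section 1.14.5]{triebel1}.

\subsection*{(A4) Maximal regularity in real interpolation spaces}
Let $-A$ generate an exponentially decaying analytic semigroup on a Banach space $Y$. For $0<\theta<1$ put
\[
Y_0=(Y,D(A))_{\theta,p},\qquad Y_1=A^{-1}Y_0,\qquad Y_{\mathrm{tr}}=(Y_0,Y_1)_{1-1/p,p}.
\]
Let $I=(0,T)$ with $0<T\le\infty$. Then $H^1_p(I,Y_0)\cap L_p(I,Y_1)$ embeds into the bounded continuous functions from $\bar I$ to $Y_{\mathrm{tr}}$, and $h\mapsto(\pa_th+Ah,h(0))$ maps this space isomorphically onto $L_p(I,Y_0)\times Y_{\mathrm{tr}}$. This is the theorem of Da Prato and Grisvard \cite{DG}, recalled also in \cite[Chapter 1]{DHMT}, combined with the trace theorem in \cite[Section III.4.10]{amann}.

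We apply it with $Y=L_p(\Gamma)$, $A=\frac\kappa{4\mu_b}B^3$, and $3\theta=2-1/p$. By (A2) and reiteration, the three spaces are then $X_0$, $X_1$, and $\Xtr$.

\subsection*{(A5) Round spheres}
A smooth, closed, connected, embedded surface in $\R^3$ with constant mean curvature is a round sphere \cite{alexandrov}. A closed, connected, embedded $C^2$-surface with the same area and enclosed volume as a round sphere is itself a round sphere; this is the equality case of the isoperimetric inequality.

\end{document}
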